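# Positivity for Jack expansions with many ramification profiles, and the $b$-conjecture in large genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapuy and Dołęga proved that the $b$-deformed series of branched coverings has coefficients in $\mathbb N[b]$ when two ramification profiles are recorded in full. We prove positivity with three or more full profiles, in two ranges of large genus. The first range settles the $b$-conjecture of Goulden and Jackson, for large $n$, for all triples of partitions of $n$ with distinct parts and for all triples with at most $n^{1/5}$ parts. The second range allows arbitrary profiles, provided the remaining points carry ramification of order $n\log n$. In both we show that the coefficient has no zero with $\operatorname{Re}b>0$. The proof rests on bounds for Jack characters with a complex parameter.

## 1. Introduction

**Jack expansions and branched coverings.** Let $J_\kappa$ be the Jack symmetric function with parameter $\alpha=1+b$, written in the power sums, and let $j_\kappa$ be its squared norm. Take $d$ families of variables $\mathbf p^{(1)},\dots,\mathbf p^{(d)}$ and $k\ge 0$ single variables $u_1,\dots,u_k$. Write $\underline u=(u,u,\dots)$ and set
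$$\tau=\sum_{n\ge0}t^n\sum_{\kappa\vdash n}\frac{1}{j_\kappa}\,J_\kappa(\mathbf p^{(1)})\cdots J_\kappa(\mathbf p^{(d)})\,J_\kappa(\underline{u_1})\cdots J_\kappa(\underline{u_k}).$$
For $\lambda^1,\dots,\lambda^d\vdash n$ and $1\le v_1,\dots,v_k\le n$, we study the coefficient
$$h(b)=\big[t^n\,p^{(1)}_{\lambda^1}\cdots p^{(d)}_{\lambda^d}\,u_1^{v_1}\cdots u_k^{v_k}\big]\;(1+b)\,t\frac{\partial}{\partial t}\ln\tau .$$

Consider rooted generalized branched coverings of the sphere of degree $n$, in the sense of [CD22], with profiles $\lambda^i$ over $d$ points and with $v_j$ preimages over $k$ further points. Then $h(0)$ counts the orientable ones and $h(1)$ counts all of them [GJ96b; BD22, §1.4]. Put
$$L=\sum_{i=1}^d\ell(\lambda^i),\qquad R=\sum_{j=1}^k(n-v_j),\qquad g=2+(d-2)n-L+R .$$
The covering surface has Euler characteristic $2-g$.

**The positivity problem.** The main theorem of Chapuy and Dołęga [CD22] gives $h\in\mathbb N[b]$ for $d=2$, with an explicit statistic on coverings. The same positivity for $d=3$, $k=0$ is the $b$-conjecture of Goulden and Jackson [GJ96a]. Ben Dali [BD22] extended the conjecture to all $d$.

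It is known that
$$h\in\mathbb Z[b]\quad\text{for all } d\ge 3 \text{ and } k\ge0. \tag{1}$$
Polynomiality is due to Dołęga and Féray [DF17], whose proof extends to any number of alphabets [BD22, §1.5]. Integrality is due to Mozgovoy [Moz26, Theorems 2.6 and 3.9]. The case $k>0$ follows from the case $k=0$ by specializing alphabets.

Positivity is open. For $d\ge3$, the theorem of [CD22] gives it for the *sum* of $h$ over all $\lambda^3,\dots,\lambda^d$ of prescribed lengths. This reaches an individual coefficient only when these profiles are determined by their lengths, as for $(n)$ or $(2,1^{n-2})$. Other partial results concern extreme coefficients or small cases [Doł17, Bur21, BD25]. The $b$-conjecture has been checked by computer for $n\le 11$ [BD22].

**Main result.** We prove positivity for individual coefficients in large genus. Let $m_i(\lambda)$ be the number of parts of $\lambda$ equal to $i$, and put
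$$s(\lambda)=\max_{i\ge1}m_i(\lambda)^{1/i},\qquad S=\big(s(\lambda^1)\cdots s(\lambda^d)\big)^{1/(d-2)} .$$

**Theorem 1.1 (Main result).** *There is an absolute constant $C_0$ with the following property. Let $d\ge3$, $k\ge0$ and $n\ge C_0$, and assume that one of the following holds:*

*(i) $C_0\,S\,L\log n\le n$;*

*(ii) $R\ge C_0\,d\,n\log n$.*

*Then $h$ has no zero in the half-plane $\operatorname{Re}b\ge0$, except for a simple zero at $b=0$ when $g$ is odd. Moreover*
$$h(b)=\sum_{j=0}^{\lfloor g/2\rfloor}h_j\,b^{\,g-2j}(1+b)^j\qquad\text{with positive integers } h_j. \tag{2}$$

In particular $h\in\mathbb N[b]$. By the values of $h(0)$ and $h(1)$, we can therefore write $h=\sum_f b^{\nu(f)}$, where the sum is over rooted coverings and the integer $\nu(f)\ge0$ vanishes exactly for the orientable ones.

The basis in (2) appears in La Croix's thesis [LC09], and nonnegativity of the $h_j$ is Mozgovoy's refined $b$-conjecture [Moz26]. Condition (i) places no restriction on the $v_j$. Condition (ii) places none on the $\lambda^i$. Taking $v_j=n-1$ in (ii) proves Ben Dali's conjecture for $d$ arbitrary profiles together with at least $C_0dn\log n$ simple ramification points.

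**Consequences for the conjectures of Goulden and Jackson.** Take $d=3$ and $k=0$.

**Corollary 1.2.** *For $n$ large enough, the $b$-conjecture holds for $\lambda^1,\lambda^2,\lambda^3\vdash n$ in each of the following cases:*

*(a) $L\le n^{1/5}$;*

*(b) no partition has a part repeated more than $n^{1/8}$ times, for example when each has distinct parts;*

*(c) $L\le n^{1-\eta}$ and all parts are at least $3/\eta$, where $\eta\in(0,1)$ is fixed.*

By (a), there are at most finitely many exceptions for each fixed number of vertices and faces. Case (a) also covers, with probability tending to $1$, the cycle types of $\sigma_1,\sigma_2,\sigma_1\sigma_2$ for independent uniform permutations.

The Matching-Jack conjecture [GJ96a] concerns the disconnected coefficients
$$c(b)=z_{\lambda^1}\,\alpha^{\ell(\lambda^1)}\,[t^np^{(1)}_{\lambda^1}p^{(2)}_{\lambda^2}p^{(3)}_{\lambda^3}]\,\tau .$$

**Corollary 1.3.** *If each of $\lambda^1,\lambda^2,\lambda^3$ has distinct parts, all larger than an absolute constant, then $c\in\mathbb N[b]$.*

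**Method and related work.** For $b=0$, it is classical to count coverings by showing that the trivial and sign characters dominate the Frobenius formula; see [LS04], and [DS81] for the scale $n\log n$. Accadia, Lewański and Ruzza [ALR26] obtain large genus asymptotics in fixed degree by this method, including for $b$-Hurwitz numbers.

Estimates for real $b$ do not give the signs of the coefficients of $h$. We therefore prove domination uniformly on a complex half-plane, which locates the zeros. Witte and Forrester [WF14] observed a related pattern of zeros in moments of Gaussian $\beta$-ensembles.

**What remains open.** We do not prove the full $b$-conjecture. Theorem 1.1 misses small genus. For $k=0$ and $d=3$ it also misses profiles with very many short parts, such as uniformly random partitions of $n$. Unlike [CD22], it gives no explicit statistic $\nu$. We have not computed $C_0$.

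**Overview of the paper.** Section 2 writes $h$ as a sum over configurations of Young diagrams. Section 3 bounds Jack characters for a complex parameter. Section 4 shows that the one-row configuration dominates, and Section 5 deduces the results above. The letter $C$ denotes absolute constants that may change from line to line, and $n$ is always assumed large.

## 2. The coefficient $h$ as a sum over configurations

In this section we rewrite $h$ in the variable $\theta=1/\alpha$.

### 2.1. Jack symmetric functions

For a box of a Young diagram, let $x,y,a,l$ be the numbers of boxes to its left, above it, to its right and below it. We write $\kappa'$ for the conjugate of $\kappa$, and $z_\mu=\prod_i i^{m_i(\mu)}m_i(\mu)!$. We use the following facts [Sta89; Mac95, VI.10].

- The $J_\kappa$ are orthogonal for $\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}z_\mu\alpha^{\ell(\mu)}$, and $j_\kappa=\prod_\square(\alpha a+l+1)(\alpha a+l+\alpha)$.
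- The functions $P_\kappa=J_\kappa/\prod_\square(\alpha a+l+1)$ are unitriangular in the monomial basis, for the dominance order.
- We have $J_\kappa(\underline u)=\prod_\square(u+\alpha x-y)$ and $[p_\mu]J_{(n)}=n!\,\alpha^{n-\ell(\mu)}/z_\mu$.
- We have $[p_\mu]J^{(\alpha)}_{\kappa'}=(-\alpha)^{|\kappa|-\ell(\mu)}[p_\mu]J^{(1/\alpha)}_\kappa$.
- The coefficients of $J_\kappa$ are polynomials in $\alpha$ [KS97].

Define
$$Y^\kappa_\mu(\theta)=z_\mu\,\theta^{|\kappa|-\ell(\mu)}\,[p_\mu]J_\kappa,\qquad D_\kappa(\theta)=\theta^{2|\kappa|}j_\kappa=\prod_{\square\in\kappa}\big(a+(l+1)\theta\big)\big(a+1+l\theta\big).$$
By the last two facts, $Y^\kappa_\mu$ is a polynomial in $\theta$. We also have $Y^{(n)}_\mu=n!$, and
$$\sum_{\mu}\frac{\theta^{\ell(\mu)}}{z_\mu}\,Y^\kappa_\mu(\theta)^2=D_\kappa(\theta), \tag{3}$$
$$Y^{\kappa'}_\mu(\theta)=(-\theta)^{|\kappa|-\ell(\mu)}Y^\kappa_\mu(1/\theta),\qquad D_{\kappa'}(\theta)=\theta^{2|\kappa|}D_\kappa(1/\theta). \tag{4}$$

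### 2.2. Configurations

Equal parts of a partition are regarded as distinct objects. A sum over $\rho\subset\mu$ runs over subsets of the parts of $\mu$.

Let $I$ be the set of all $L$ parts of $\lambda^1,\dots,\lambda^d$. A nonempty subset $B\subset I$ is *balanced* if the partitions $\lambda^1_B,\dots,\lambda^d_B$ that it selects have a common size $n_B$.

**Definition 2.1.** A *configuration* $T$ is a set partition $\pi$ of $I$ into balanced blocks, together with a diagram $\kappa_B\vdash n_B$ for each block $B$. It has $n$ boxes in total. Its *defect* $q(T)$ is $n$ minus the length of its longest row. Conjugating all its diagrams gives a configuration $T'$.

With $e_m$ the elementary symmetric polynomials, put $F_T=W_TE_T$, where
$$W_T=(-1)^{|\pi|-1}(|\pi|-1)!\;\theta\prod_{B\in\pi}\frac{\prod_i Y^{\kappa_B}_{\lambda^i_B}}{D_{\kappa_B}},\qquad E_T=\prod_{j=1}^k\frac{e_{n-v_j}\big(x-y\theta:\square\in T\big)}{e_{n-v_j}(0,1,\dots,n-1)} .$$
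Let $F=\sum_TF_T$. There is exactly one configuration of defect $0$, and its contribution is
$$M(\theta)=\frac{n!^{\,d-1}}{(1+\theta)(2+\theta)\cdots(n-1+\theta)} .$$

**Proposition 2.2.** *We have $h=K\alpha^gF(\theta)$, where $K>0$ does not depend on $b$. Moreover*
$$F_{T'}(\theta)=(-\theta)^gF_T(1/\theta). \tag{5}$$
*The function $F$ is a polynomial, and $F(\theta)=(-\theta)^gF(1/\theta)$.*

*Proof.* The coefficient of $t^n\prod_ip^{(i)}_{\lambda^i}$ in $\tau$ is
$$\frac{\alpha^{(d-2)n-L}}{\prod_iz_{\lambda^i}}\sum_{\kappa\vdash n}\frac{\prod_iY^\kappa_{\lambda^i}}{D_\kappa}\prod_jJ_\kappa(\underline{u_j}).$$
The factorials in the $z_{\lambda^i}$ make $\tau$ an exponential generating function for sets of labeled parts. The rest of the prefactor is multiplicative over blocks. The moment–cumulant formula therefore expresses the coefficient of $\ln\tau$ as a sum over set partitions $\pi$, with weights $(-1)^{|\pi|-1}(|\pi|-1)!$. Unbalanced blocks contribute zero.

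Extracting the powers of the $u_j$ gives the first claim, with
$$K=n\prod_je_{n-v_j}(0,\dots,n-1)\Big/\prod_iz_{\lambda^i}.$$
Equation (5) follows from (4), and summing it gives the symmetry of $F$. Hence $h=(-1)^gKF(\alpha)$, so $F$ is a polynomial by (1). ∎

### 2.3. The factor $E_T$

**Lemma 2.3.** *Assume either that $|\theta|\le1$, or that $|\theta|\le2$ and $q(T)\le q(T')$. Number the boxes of $T$ from $0$ to $n-1$, diagram by diagram and row by row, starting with a longest row. Let $w_i=x+y|\theta|$ for the box numbered $i$. Then $w_i\le i$, and*
$$|E_T(\theta)|\le\exp\Big(-\frac R{n^2}\sum_i(i-w_i)\Big).$$

*Proof.* Each box is preceded by at least $x+y$ others, which gives $w_i\le i$ when $|\theta|\le1$. In the second case, let $N$ be the length of the first row listed. No column is longer than $N$, so $y\le N-1$. A box outside that row is preceded by at least $N+x+y-1\ge x+2y$ others. So again $w_i\le i$.

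For $w\in[0,n]^n$ we have $\sum_iw_i\,\partial_ie_m=m\,e_m$. A largest coordinate has the largest value of $w_i\partial_ie_m$ and the smallest value of $\partial_ie_m$. Hence $\partial_ie_m\ge(m/n^2)\,e_m$ for every $i$. Integrate this along the segment from $(w_i)$ to $(0,1,\dots,n-1)$, and use $|x-y\theta|\le w_i$. ∎

## 3. Jack characters for a complex parameter

Identity (3) bounds $Y^\kappa_\mu$ for real $\theta>0$. In this section we transfer such bounds to complex $\theta$ in two ways. For $r>0$ put
$$Z(\mu,r)=\big(z_\mu\,r^{-\ell(\mu)}\big)^{1/2},\qquad \Sigma(\mu,j,r)=\sum_{\rho\subset\mu,\ |\rho|\le j}Z(\rho,r).$$

### 3.1. Arbitrary diagrams

We write the $2|\kappa|$ linear factors of $D_\kappa$ as $\xi+\eta\theta$. Here $\xi$ and $\eta$ are nonnegative integers, and $\eta\le\ell(\kappa)$.

**Lemma 3.1.** *For every complex $\theta\ne0$,*
$$|Y^\kappa_\mu(\theta)|\le Z(\mu,|\theta|)\prod_{(\xi,\eta)}\big(\sqrt\xi+\sqrt{\eta|\theta|}\big).$$

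*Proof.* Consider the rational function
$$f(\zeta)=\frac{\zeta^{\ell(\mu)}\,Y^\kappa_\mu(-\zeta^2)}{\prod_{(\xi,\eta)}(\sqrt\xi+\sqrt\eta\,\zeta)} .$$
On the imaginary axis, $\theta=-\zeta^2$ is nonnegative, and (3) gives $|f|^2=\theta^{\ell(\mu)}(Y^\kappa_\mu)^2/D_\kappa\le z_\mu$. In particular $f$ has no pole at $0$ or $\infty$. Its other poles are negative reals. By the maximum principle, $|f|^2\le z_\mu$ whenever $\operatorname{Re}\zeta\ge0$. Every $\theta$ equals $-\zeta^2$ for such a $\zeta$. ∎

Call $\theta\neq0$ *admissible* for $\kappa$ if $\operatorname{Re}\theta\ge0$ or $|\theta|\le1/(2\ell(\kappa))$. For a box, put
$$U=\max\big(a+1,\,(l+1)|\theta|\big),\qquad V=\min\big(a+1,\,(l+1)|\theta|\big)/U .$$

**Corollary 3.2.** *If $\theta$ is admissible for $\kappa$, then for $\mu^1,\dots,\mu^d\vdash|\kappa|$,*
$$\frac{\prod_i|Y^\kappa_{\mu^i}|}{|D_\kappa|}\le\prod_iZ(\mu^i,|\theta|)\prod_{\square\in\kappa}\big(Ue^{15\sqrt V}\big)^{d-2}.$$

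*Proof.* For a linear factor, let $m=\max(\xi,\eta|\theta|)$ and $v=\min(\xi,\eta|\theta|)/m$. Then $\sqrt\xi+\sqrt{\eta|\theta|}\le\sqrt m\,e^{\sqrt v}$.

We also have $|\xi+\eta\theta|\ge me^{-2v}$. This is clear if $\operatorname{Re}\theta\ge0$ or $\xi=0$. Otherwise admissibility gives $m=\xi$ and $v\le\frac12$, so that $|\xi+\eta\theta|\ge m(1-v)\ge me^{-2v}$.

By Lemma 3.1, each factor thus contributes at most $m^{(d-2)/2}e^{(d+2)\sqrt v}$. Both factors of a box satisfy $m\le U$ and $v\le2V$. Finally, $2\sqrt2\,(d+2)\le15(d-2)$. ∎

### 3.2. Diagrams with a long first row

Lemma 3.1 loses a factor of order $e^{C\sqrt n}$ even for one row, so these diagrams need a finer bound. Let $1\le q\le n/10$ and $N=n-q$. Let $\kappa=(N,\bar\kappa)$, where $|\bar\kappa|=q_0\le q$.

First, for $0<|\theta|\le2$,
$$\frac25\le\Big|\frac{D_\kappa}{D_{(N)}D_{\bar\kappa}}\Big|\le2 . \tag{6}$$
Indeed, the ratio is the product of $\big(1+\frac{l\theta}{a+\theta}\big)\big(1+\frac{l\theta}{a+1}\big)$ over the boxes of the first row with $l\geq1$. These boxes have $a\ge4n/5$, and their legs sum to $q_0$. So the moduli of the increments sum to at most $6q/n\le3/5$.

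**Lemma 3.3.** *For $\mu\vdash N+q_0$ and $0<|\theta|\le2$,*
$$|Y^\kappa_\mu(\theta)|\le C^q\,N!\,\sqrt{D_{\bar\kappa}(|\theta|)}\;\Sigma(\mu,q_0,|\theta|).$$

*Proof.* **Step 1: the degree in $\theta$.** Let $X^\kappa_\mu$ be the coefficient of $P_\kappa$ in $p_\mu$. Pairing with $J_\kappa$ gives
$$Y^\kappa_\mu=X^\kappa_\mu\prod_{\square\in\kappa}(a+1+l\theta).$$
The basis $(P_\kappa)$ is unitriangular and regular at $\alpha=0$. Hence $X^\kappa_\mu$ stays bounded as $\theta\to\infty$. Exactly $q_0$ boxes have $l\ge1$, so $\deg Y^\kappa_\mu\le q_0$.

**Step 2: dependence on small parts.** By triangularity, $X^\kappa_\mu$ is a linear combination of the coefficients $[m_\nu]p_\mu$ of monomial symmetric functions with $\nu_1\ge N$. The weights in this combination do not depend on $\mu$.

The coefficient $[m_\nu]p_\mu$ counts the ways to distribute the parts of $\mu$ among the rows of $\nu$. Sort these distributions by the set $\rho$ of parts placed outside the first row. We obtain a function $f$ on partitions, independent of $\mu$, such that
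$$Y^\kappa_\mu=\sum_{\rho\subset\mu,\ |\rho|\le q_0}f(\rho).$$
For $|\sigma|\le q_0$, put $G(\sigma)=\sum_{\rho\subset\sigma}f(\rho)$. This is the common value of $Y^\kappa_{\sigma\cup\nu}$ for all $\nu$ whose parts exceed $q_0$.

**Step 3: a real bound.** Take $\theta=r\in(0,1]$. Let $a_m=\sum_\nu r^{\ell(\nu)}/z_\nu$, summed over the $\nu\vdash m$ whose parts exceed $q_0$. By (3),
$$G(\sigma)^2\le Z(\sigma,r)^2\,D_\kappa(r)/a_m,\qquad m=N+q_0-|\sigma|\in[N,n].$$

We need a lower bound on $a_m$. Put $A_m=a_0+\dots+a_m$ and $\gamma_m=\prod_{i=1}^m(1+r/i)$. From $\sum_m a_mX^m=\exp(r\sum_{i>q_0}X^i/i)$ we get
$$m\,a_m=r\,A_{m-q_0-1},\qquad \sum_m\gamma_mX^m=\Big(\sum_mA_mX^m\Big)\exp\Big(r\sum_{i\le q_0}X^i/i\Big).$$
Since $A_m$ is nondecreasing, the second identity gives $\gamma_m\le e^qA_m$. Hence, for $m\in[N,n]$,
$$a_m\ge\frac rn\,e^{-q}\,\gamma_{N-q-1}\ge\frac r{2n}\,e^{-q}\,\gamma_{N-1}.$$

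Now $D_{(N)}(r)=r\,N!\,(N-1)!\,\gamma_{N-1}$. Together with (6), this yields
$$|G(\sigma)|\le C^qN!\sqrt{D_{\bar\kappa}(r)}\,Z(\sigma,r).$$
By inclusion–exclusion, $|f(\rho)|\le2^q\max_{\sigma\subset\rho}|G(\sigma)|$. Also $Z(\sigma,r)\le Z(\rho,r)$ for $\sigma\subset\rho$. This proves the lemma for $\theta=r$.

**Step 4: complex $\theta$.** Apply Step 3 for $r\in[|\theta|/4,|\theta|/2]$. There $D_{\bar\kappa}(r)\le D_{\bar\kappa}(|\theta|)$ and $Z(\rho,r)\le2^qZ(\rho,|\theta|)$.

Bernstein's lemma states that a polynomial of degree at most $q$ bounded by $1$ on $[-1,1]$ is bounded by $(2|z|+1)^q$ at any $z\in\mathbb C$. Rescaling our interval to $[-1,1]$ sends $\theta$ to a point with $|z|\le11$. By Step 1, we lose a factor of at most $23^q$. ∎

**Lemma 3.4.** *If $0\le j\le j'$, $j'\ge1$ and $r\ge1/(16j')$, then $\Sigma(\lambda,j,r)\le C^{j'}s(\lambda)^j$.*

*Proof.* A partition $\sigma$ occurs as a subset of $\lambda$ in
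$$\prod_i\binom{m_i(\lambda)}{m_i(\sigma)}\le\frac{(2s(\lambda))^{|\sigma|}}{z_\sigma}$$
ways. So $\Sigma(\lambda,j,r)\le(2s(\lambda))^j\sum_{|\sigma|\le j}(r^{-\ell(\sigma)}/z_\sigma)^{1/2}$. This sum has at most $2^j$ terms. In each of them,
$$\frac{r^{-\ell(\sigma)}}{z_\sigma}\le\sum_{\nu\vdash|\sigma|}\frac{(16j')^{\ell(\nu)}}{z_\nu}=\binom{16j'+|\sigma|-1}{|\sigma|}\le2^{17j'}.\qquad∎$$

## 4. Domination by the one-row configuration

For $q\ge1$, put $r_q=1/(2q+2)$ and
$$\Omega_q=\big\{\theta:\ r_q/4\le|\theta|\le3/2,\ \text{ and }\operatorname{Re}\theta\ge0\text{ or }|\theta|\le r_q\big\}.$$
Every diagram in a configuration of defect $q$ has at most $q+1$ rows. So each $\theta\in\Omega_q$ is admissible for all these diagrams. Moreover $|\theta|\ge1/(16q)$ on $\Omega_q$.

We will use three simple estimates:

- We have $d\le3(d-2)$, so a factor $C^d$ can be written $C^{d-2}$ after changing $C$.
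- If $|\mu|\le n$ and $r\ge1/(16n)$, then $Z(\mu,r)\le(4n)^{\ell(\mu)}$, because $z_\mu\le n^{\ell(\mu)}$.
- There are at most $n^L$ ordered set partitions of $I$ into balanced blocks.

### 4.1. Configurations of small defect

**Proposition 4.1.** *There is an absolute constant $C_1\ge10$ such that, for $1\le q\le n/10$ and $\theta\in\Omega_q$,*
$$\sum_{q(T)=q}\Big|\frac{F_T}M\Big|\le\beta_q:=\Big(\frac{C_1q}n\Big)^{(d-2)q}\min\big(S^{(d-2)q},\,n^{4L}\big)\,e^{-Rq/(2n)}.$$

*Proof.* Lemma 2.3 applies, because no column is longer than $q+1$. The $q$ boxes outside the long row have $w_i\le2q$ and $i\ge n-q$. Hence $|E_T|\le e^{-Rq/(2n)}$. It remains to bound $W_T/M$.

One block carries a diagram $\kappa=(N,\bar\kappa)$ with $N=n-q$ and $|\bar\kappa|=q_0$. We call the other blocks *small*. Their sizes sum to $q-q_0$.

**The large block.** For admissible $\theta$, each linear factor satisfies $|\xi+\eta\theta|\ge(\xi+\eta|\theta|)/3$. Hence $|D_{\bar\kappa}(\theta)|\ge9^{-q}D_{\bar\kappa}(|\theta|)$. We also have $D_{\bar\kappa}(|\theta|)\le(2q)^{2q_0}$, and
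$$\Big|\frac{\theta\,N!^{\,d}}{M\,D_{(N)}}\Big|=\prod_{i=N}^{n-1}\frac{|i+\theta|}{(i+1)^{d-1}}\le\Big(\frac3n\Big)^{(d-2)q}.$$
By (6) and Lemma 3.3, the factor of this block, multiplied by $\theta/M$, has modulus at most
$$(C/n)^{(d-2)q}\;q^{(d-2)q_0}\prod_i\Sigma(\lambda^i,q_0,|\theta|). \tag{7}$$

**A small block.** Let $B$ be a small block with $n_B=j$. We claim that its factor has modulus at most
$$(Cq)^{(d-2)j}\prod_iZ\big(\lambda^i_B,\tfrac1{2j}\big). \tag{8}$$
If $|\theta|\ge1/(2j)$, this follows from Corollary 3.2, since $U\le2j$.

Suppose now that $|\theta|<1/(2j)$. The factor multiplied by $\theta^j$ is holomorphic on the closed disk of radius $1/(2j)$. On the boundary circle, Corollary 3.2 bounds the factor by $(Cj)^{(d-2)j}\prod_iZ(\lambda^i_B,\frac1{2j})$. By the maximum principle, passing to $\theta$ costs at most $(2j|\theta|)^{-j}\le(8q/j)^j$. This proves (8).

**Summation.** The factor $(|\pi|-1)!$ amounts to ordering the small blocks. There are at most $2^q$ choices for $q_0$ and the sequence of their sizes. There are then at most $2^q$ choices for all the diagrams.

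We sum over the small blocks independently, dropping the requirement that they be disjoint. By Lemma 3.4 with $j'=j$, the sum of (8) over blocks of size $j$ is at most $(CSq)^{(d-2)j}$. By Lemma 3.4 with $j'=q$, the quantity (7) is at most $(C/n)^{(d-2)q}(Sq)^{(d-2)q_0}$. The total is at most $(CSq/n)^{(d-2)q}$.

Alternatively, the factors $\Sigma$ in (7) have product at most $(5n)^L$. The factors $Z$ of all the small blocks have product at most $(4n)^L$. There are at most $n^L$ choices of ordered blocks. This gives the bound $n^{4L}(Cq/n)^{(d-2)q}$. ∎

### 4.2. Configurations without a long row or column

**Proposition 4.2.** *Fix $0<\varepsilon\le1/10$, and let $n$ be large in terms of $\varepsilon$. Let $T$ and $\theta\in\Omega_{q(T)}$ satisfy the assumption of Lemma 2.3. Suppose that every row of $T$ has length at most $(1-\varepsilon)n$, and every column has length at most $(1-\varepsilon)n/|\theta|$. Then*
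$$|F_T/M|\le(|\pi|-1)!\;n^{3L}\,e^{-\varepsilon n/3-\varepsilon^2R/3}. \tag{9}$$

*Proof.* Implied constants depend only on $\varepsilon$. Put $m=(1-\varepsilon)n$.

We first bound $E_T$. Every box has $x+y|\theta|\le m$. This is the hypothesis when $xy=0$. Otherwise $(x+1)(y+1)\le n$ gives $x+y\le n/2$, so $x+y|\theta|\le 3n/4$. Hence $\sum_i(i-w_i)\ge\varepsilon^2n^2/3$ in Lemma 2.3, and $|E_T|\le e^{-\varepsilon^2R/3}$.

Next we bound $\Pi=\prod_{\square\in T}Ue^{15\sqrt V}$. Put $m_0=\varepsilon n/4$ and $\delta=e^{-15}\varepsilon/4$. Every box has $U\le m$. A box with $U\le\delta n$ contributes at most $m_0$.

A box with $U>\delta n$ is of one of two kinds. Either $U=a+1$ and it lies in one of the $O(1)$ rows longer than $\delta n$, or $U=(l+1)|\theta|$ and it lies in one of the $O(1)$ columns longer than $\delta n/2$. The $j$-th box of a row has $l+1\le n/j$, and the $j$-th box of a column has $a+1\le n/j$. In both cases $V=O(1/j)$. So the sum of $\sqrt V$ over these boxes is $O(\sqrt n)$, and
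$$\Pi\le e^{O(\sqrt n)}\prod_{\square\in T}\max(U,m_0).$$

Now let $m_0\le X\le m$. A row of length $\gamma\le m$ has at most $\gamma(1-X/m)+1$ boxes with $a+1>X$. A column of length $\gamma\le m/|\theta|$ has at most $\gamma(1-X/m)+1$ boxes with $(l+1)|\theta|>X$. Only $O(1)$ rows and columns contain such boxes, and their total length is at most $n+O(1)$. So at most $n(1-X/m)+O(1)$ boxes have $U>X$. It follows that
$$\begin{aligned}\sum_\square\log\max(U,m_0)&\le n\log m_0+\int_{m_0}^m\big(n(1-X/m)+O(1)\big)\frac{dX}X\\&=n\log m-n+\frac{nm_0}m+O(1)\;\le\;\log n!-\frac{\varepsilon n}2+O(1).\end{aligned}$$
Thus $\Pi\le n!\,e^{-\varepsilon n/3}$ for large $n$.

Finally, $|M|\ge n!^{\,d-2}/(n+1)$, and the factors $Z$ in Corollary 3.2 have product at most $(4n)^L$. Applying that corollary to each block gives (9). ∎

An integer $j$ has at most $e^{3\sqrt j}$ partitions. So a given $\pi$ carries at most $e^{3\sqrt{Ln}}$ choices of diagrams. The right-hand side of (9), summed over all configurations, is therefore at most
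$$\exp\big(4L\log n+3\sqrt{Ln}-\varepsilon n/3-\varepsilon^2R/3\big). \tag{10}$$

### 4.3. Summing the errors

From now on we fix
$$\varepsilon=\frac1{6C_1},\qquad \varepsilon'=1-\cos(\varepsilon/4)\le\varepsilon .$$
We assume (i) or (ii) of Theorem 1.1, with $C_0$ large.

The quantity (10) is then at most $1/100$, both for $\varepsilon$ and for $\varepsilon'$. Under (i), this is because $L\log n\le n/C_0$. Under (ii), it is because $L\le dn$.

We also have
$$\sum_{1\le q\le2\varepsilon n}\beta_q\le\frac1{100}. \tag{11}$$
To see this, note that $C_1q/n\le1/e$ in this range. Under (i), we have $\beta_q\le(8C_1/C_0)^q$ for $q\le8L\log n$, and $\beta_q\le e^{-q/2}$ for larger $q$. Under (ii), we have $S^{d-2}\le n^d$, so $\beta_q\le n^{-(C_0/2-1)dq}$.

Near $\theta=1$, the one-column configuration is as large as the one-row configuration. We separate them by setting
$$A=\sum_{q(T)<q(T')}F_T+\frac12\sum_{q(T)=q(T')}F_T .$$
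By (5),
$$F(\theta)=A(\theta)+(-\theta)^gA(1/\theta). \tag{12}$$

**Proposition 4.3.** *The following estimates hold.*

*(a) If $\operatorname{Re}\theta\ge0$ and $|\theta|\le1-\varepsilon'$, then $|F/M-1|\le\frac12$.*

*(b) If $\theta=e^\omega$ with $|\omega|\le\varepsilon$, then $|A/M-1|\le\frac12$.*

*Proof.* (b) Here $\theta\in\Omega_q$ for all $q\ge1$. The configurations with $1\le q(T)\le2\varepsilon n$ are controlled by (11). Any configuration of larger defect that occurs in $A$ has all rows and columns of length at most $(1-2\varepsilon)n$. Since $e^\varepsilon(1-2\varepsilon)\le1-\varepsilon$, Proposition 4.2 applies to it.

(a) The individual terms can have poles at $\theta=0$, which cancel in the sum. For a rational function $G$, let $G_-$ be its principal part at $0$, and let $G_+=G-G_-$. Since $F/M$ is a polynomial,
$$\frac FM=1+\sum_{q(T)\ge1}\Big(\frac{F_T}M\Big)_+ .$$

Let $G$ be a sum of terms $F_T/M$ with a common defect $q\ge 1$. It is holomorphic on $0<|\theta|\le r_q$. Let $\beta$ bound $|G|$ on $\Omega_q\cap\{|\theta|\le1-\varepsilon'\}$. Cauchy's formula gives two estimates:

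- On the circle of radius $r_q$, it gives $|G_+(\theta)|\le2\beta$ for $|\theta|\le r_q/2$.
- On the circle of radius $r_q/4$, it gives $|G_-(\theta)|\le\beta$ for $|\theta|\ge r_q/2$.

Hence $|G_+|\le2\beta$ on the whole half-disk of (a).

For $q\le2\varepsilon n$, apply this to the sum of all terms of defect $q$, and use (11). For larger $q$, apply it to each term, and use Proposition 4.2 with $\varepsilon'$. Its hypothesis on columns holds because $|\theta|\le1-\varepsilon'$. The total error is at most $4/100$. ∎

## 5. Zeros and positivity

### 5.1. Proof of Theorem 1.1

**Zeros near $b=0$.** By Proposition 4.3(b), the function $\psi(\omega)=\log A(e^\omega)$ is holomorphic on $|\omega|\le\varepsilon$. We take it real on the real axis. We have $|\log(A/M)|\le1$ and $|\frac d{d\omega}\log M(e^\omega)|\le3\log n$. By Cauchy's estimate,
$$|\psi'(\omega)|\le3\log n+2/\varepsilon\qquad\text{for }|\omega|\le\varepsilon/2 .$$
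By (12),
$$F(e^\omega)=A(e^\omega)\big(1+(-1)^ge^{\varphi(\omega)}\big),\qquad \varphi(\omega)=g\omega+\psi(-\omega)-\psi(\omega).$$

Both (i) and (ii) imply $g\ge n/2$. So $\operatorname{Re}\varphi'>0$ on $|\omega|\le\varepsilon/2$. On the imaginary axis, $\psi(-\omega)=\overline{\psi(\omega)}$, so $\operatorname{Re}\varphi=0$ there. Integrating horizontally, we get $\operatorname{Re}\varphi<0$ at every point of this disk with $\operatorname{Re}\omega<0$. Hence $F(e^\omega)\ne0$ at these points.

Moreover $\varphi(0)=0$ and $\varphi'(0)\ne0$. Hence $F(1)\ne0$ if $g$ is even, and $F$ has a simple zero at $1$ if $g$ is odd.

**The rest of the half-plane.** Let $\operatorname{Re}b\ge0$ and $b\ne0$. Write $\theta=1/(1+b)=e^\omega$ with $|\operatorname{Im}\omega|<\pi/2$. Then $\operatorname{Re}\omega<0$ and $|\theta|\le\cos(\operatorname{Im}\omega)$.

If $|\omega|\le\varepsilon/2$, we have just shown that $F(\theta)\ne0$. Otherwise $\operatorname{Re}\omega\le-\varepsilon/4$ or $|\operatorname{Im}\omega|\ge\varepsilon/4$. In both cases $|\theta|\le1-\varepsilon'$, and Proposition 4.3(a) gives $F(\theta)\ne0$. By Proposition 2.2, this proves the statement on zeros.

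**Positivity.** Let $m=\lfloor g/2\rfloor$. By Proposition 2.2, as a polynomial in $\alpha$, the coefficient $h$ is invariant under $f(\alpha)\mapsto(-\alpha)^gf(1/\alpha)$. The polynomials $b^{g-2j}\alpha^j$, for $0\le j\le m$, form a basis of the invariant polynomials. So $h$ has an expansion (2). The lowest terms in $b$ of these basis elements are the distinct monomials $b^{g-2j}$. The $h_j$ are therefore integers, by (1).

Write
$$h=b^{\,g-2m}\alpha^m\,Q(b^2/\alpha),\qquad Q(X)=\sum_{j=0}^mh_jX^{m-j}.$$
The leading coefficient $h_0=KF(0)$ is positive, by Proposition 4.3(a). We have $Q(0)\ne0$, since $h$ vanishes to order exactly $g-2m$ at $b=0$.

Suppose that $Q(X)=0$ with $\operatorname{Re}X\ge0$. Choose $\alpha$ with $|\alpha|\ge1$ and $\alpha+1/\alpha=2+X$. Then $b^2/\alpha=X$, and $b\ne0$. Taking real parts gives $(1+|\alpha|^{-2})\operatorname{Re}\alpha\ge2$, so $\operatorname{Re}b\ge0$. But $h(b)=0$, which is a contradiction.

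Thus every root of the real polynomial $Q$ has negative real part. So $Q/h_0$ is a product of linear and quadratic factors with positive coefficients. All the $h_j$ are positive. ∎

### 5.2. Proofs of the corollaries

*Proof of Corollary 1.2.* We check condition (i), with $S=s(\lambda^1)s(\lambda^2)s(\lambda^3)$.

In case (a), we have $s(\lambda^i)\le L$, so $SL\le n^{4/5}$.

In case (b), a partition of $n$ with all multiplicities at most $m$ has at most $\sqrt{2mn}$ parts. With $m=n^{1/8}$ we get $SL\le3m^3\sqrt{2mn}\le5n^{15/16}$.

In case (c), we have $s(\lambda^i)\le L^{\eta/3}$, so $SL\le L^{1+\eta}\le n^{1-\eta^2}$. ∎

*Proof of Corollary 1.3.* Exponentiate $\ln\tau$. This expresses $c$ as a combination, with nonnegative rational coefficients, of the products
$$\alpha^{\ell(\lambda^1)-|\pi|}\prod_{B\in\pi}h_B .$$
Here $\pi$ runs over set partitions of $I$ into balanced blocks, and $h_B$ is the connected coefficient of the triple selected by $B$. We have $|\pi|\le\ell(\lambda^1)$. Each of these triples has distinct parts and large size, so $h_B\in\mathbb N[b]$ by Corollary 1.2(b). Thus $c$ has nonnegative coefficients. They are integers by [BD23]. ∎
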